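\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vm}{v_{\text{\o}}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of decay for the relativistic Boltzmann equation]
{A short proof of large-time decay for the soft potential relativistic
Boltzmann equation in $\R^3_x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Strain and Zhu on
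global existence, uniqueness, continuity, positivity and time decay near the
relativistic Maxwellian for the soft potential Boltzmann equation in $\R^3_x$.
It needs neither moment equations nor decay estimates for the kernel of the
linearized operator, and it covers every integrable angular factor and every
weight $\ell\ge 0$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A dilute gas of relativistic particles is described by a density $F(t,x,p)$,
with $t\ge0$ and $x,p\in\R^3$, which solves
\begin{equation}\label{RB}
\partial_tF+\hat p\cdot\nabla_xF=\mathcal Q(F,F),
\qquad \hat p=\frac{p}{p^0},\quad p^0=\sqrt{1+|p|^2}.
\end{equation}
The relativistic Maxwellian $J(p)=e^{-p^0}/4\pi$ is a steady state. For soft
potentials, Strain and Zhu \cite{SZ} showed that small perturbations of $J$
exist for all time and decay at the rate of the heat equation. Their proof
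combines a long analysis of moment equations with estimates on the collision
operator and on the linear semigroup from \cite{S10}. Here we reprove their
theorem, in a somewhat more general form, without using any lemma from either
paper. The only fact that we quote from kinetic theory is the change of
variables \eqref{CM}.

\subsection{Notation}
For $p,q\in\R^3$ put
\[
g=g(p,q)=\sqrt{2(p^0q^0-p\cdot q-1)},\qquad s=g^2+4,\qquad
\vm=\frac{g\sqrt s}{p^0q^0}.
\]
The collision operator is
\[
\mathcal Q(F_1,F_2)(p)=\int_{\R^3\times\Sph}\vm\,\sigma(g,\theta)\,
[F_1(p')F_2(q')-F_1(p)F_2(q)]\,d\omega\,dq,
\]
where
\[
p'=\frac{p+q}{2}+\frac g2\Big(\omega+
\frac{(p+q)\cdot\omega}{\sqrt s\,(p^0+q^0+\sqrt s)}\,(p+q)\Big),
\qquad q'=p+q-p'.
\]
Then $p'^0+q'^0=p^0+q^0$. The Lorentz boost to the center of momentum frame
sends $p,q$ to $\pm\frac g2\omega_0$ and $p',q'$ to $\pm\frac g2\omega$. The
unit vector $\omega_0(p,q)$ is continuous for $p\ne q$, and the angle
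$\theta\in[0,\pi]$ is defined by $\cos\theta=\omega_0\cdot\omega$.

The center of momentum reduction \cite{S11} states that, for $p\neq q$ and
measurable $\Phi\ge0$,
\begin{multline}\label{CM}
\int_{\Sph}\vm\,\Phi(p',q')\,d\omega\\
=\frac{2s}{p^0q^0}\int_{\R^6}\Phi(p',q')\,
\delta(p+q-p'-q')\,\delta(p^0+q^0-p'^0-q'^0)\,\frac{dp'\,dq'}{p'^0q'^0}.
\end{multline}
It shows that the measure $d\Pi=\vm\sigma\,d\omega\,dq\,dp$, like the functions
$g$, $\theta$ and $p^0+q^0$, is invariant under each of the maps
\begin{equation}\label{sym}
(p,q,p',q')\mapsto(p',q',p,q),\quad (q',p',q,p),\quad (q,p,q',p').
\end{equation}
In particular, collision integrals respect equality almost everywhere.

We record two geometric facts. The quantity $g(y,z)^2=|y-z|^2-(y^0-z^0)^2$ is
Lorentz invariant. So if $y,z$ are two of the four momenta $p,q,p',q'$, then
$g(y,z)$ equals $g$, $g\sin\frac\theta2$ or $g\cos\frac\theta2$, and
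\begin{equation}\label{apart}
y^0+z^0\ge|y-z|\ge g(y,z)\ge\tfrac12\,g\sin\theta .
\end{equation}
Also, $\hat q=\nabla_q q^0$ is an injective function of $q$, and
\begin{equation}\label{hess}
\nabla_q\hat q=(I-\hat q\otimes\hat q)/q^0\ge(q^0)^{-3}I .
\end{equation}

With $b$ as in \eqref{hyp} below, let $w_m=(p^0)^{mb/2}$ for $m\in\R$. In a
mixed norm such as $L^2_pL^r_x$, the norm in $x$ is taken first. The spaces
$\CH_m$ and $\CY_m$ are defined by the respective norms
\[
|h|_m=\|w_mh\|_{L^2_p},\qquad
\|h\|_m=\|w_mh\|_{L^\infty_p(L^2_x\cap L^\infty_x)} .
\]
We set $\langle h_1,h_2\rangle=\int h_1\overline{h_2}\,dp$ and
$\sigma_{r,0}=\frac32(\frac1r-\frac12)$. The symbols $\lesssim$ and $\approx$
denote one-sided and two-sided bounds up to constants. These constants may
depend on the cross-section and on fixed parameters, but never on time,
frequency, or the functions being estimated.

\subsection{Perturbation equation and statement of the main result}
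Substituting $F=J+\sqrt Jf$ in \eqref{RB} gives
\begin{equation}\label{pert}
\partial_tf+\hat p\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_0,
\end{equation}
where
\begin{gather}
\Gamma(h_1,h_2)=\int\vm\sigma\sqrt{J(q)}\,[h_1(p')h_2(q')-h_1(p)h_2(q)]
\,d\omega\,dq,\notag\\
Lh=-\Gamma(\sqrt J,h)-\Gamma(h,\sqrt J)=\nu h-Kh.\label{L}
\end{gather}
Here $\nu(p)=\int\vm\sigma J(q)\,d\omega\,dq$ and
\begin{equation}\label{K}
Kh(p)=\sum_{(y,z)}\pm\int\vm\sigma\sqrt{J(q)J(y)}\,h(z)\,d\omega\,dq .
\end{equation}
The sum runs over $(y,z)=(q',p'),\ (p',q'),\ (p,q)$, with signs $+,+,-$. We
write $|h|_\nu=|\sqrt\nu\,h|_0$.

Let $U(t)$ be the solution operator of $\partial_t+\hat p\cdot\nabla_x+L$. As in
\cite{SZ}, a \emph{mild solution} of \eqref{pert} is a solution of
\begin{equation}\label{mild}
f(t)=U(t)f_0+\int_0^tU(t-\tau)\Gamma(f,f)(\tau)\,d\tau .
\end{equation}

\subsection*{Hypothesis on the collision kernel}
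\emph{The cross-section is measurable, and for some $0<b<4$ and
$\sigma_0\ge0$ it satisfies}
\begin{equation}\label{hyp}
\frac{g}{\sqrt s}\,g^{-b}\sigma_0(\theta)\lesssim\sigma(g,\theta)
\lesssim g^{-b}\sigma_0(\theta),\qquad
0<\int_0^\pi\sigma_0(\theta)\sin\theta\,d\theta<\infty .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $\ell\ge0$, $r\in[1,3/2]$ and $k\in[1/4,\sigma_{r,0}]$.
There is an $\eta>0$ such that, whenever
\[
D_0:=\|f_0\|_{L^2_pL^r_x}
+\|w_{\ell+k}f_0\|_{L^\infty_p(L^2_x\cap L^\infty_x)}\le\eta,
\]
equation \eqref{pert} has a global mild solution with
\[
\|w_\ell f(t)\|_{L^\infty_p(L^2_x\cap L^\infty_x)}\le C_{\ell,k}(1+t)^{-k}D_0,
\qquad t\ge0 .
\]
It is the only mild solution that is bounded on $[0,t_*]\times\R^6$ for every
$t_*<\infty$. If $f_0$ is continuous, then so is $f$. If $J+\sqrt Jf_0\ge0$,
then $J+\sqrt Jf\ge0$.
\end{theorem}

The main theorem of \cite{SZ} is the special case in which
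$\sigma_0\lesssim\sin^\gamma\theta$ with $\gamma>-2$, $b<\min(4,4+\gamma)$,
$\ell\ge\max\{0,3/b-1\}$, $r<6/5$ and $k>1/2$.

\subsection{Historical discussion}
Dudy\'nski and Ekiel-Je\.zewska \cite{DE} analyzed the linearized operator and
introduced the classes of soft and hard relativistic cross-sections. Glassey and
Strauss proved stability of $J$ for hard potentials, first on the torus
\cite{GS93} and then in $\R^3_x$ \cite{GS95}. Soft potentials were treated on
the torus by Strain \cite{S10} and in $\R^3_x$ by Strain and Zhu \cite{SZ}.
Later work includes that of Duan and Yu \cite{DY} on soft potentials, of Wang
\cite{W} on data of large amplitude, and of Nishimura \cite{N}, who adapted
\cite{SZ,W} to hard potentials in $\R^3_x$. We know of no earlier proof of the
theorem of \cite{SZ} other than the original one.

From \cite{SZ} we keep the function spaces, the use of Minkowski's inequality,
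the bilinear estimate \eqref{bil}, and the plan: $L^2$ decay, then $L^\infty$
decay, then a contraction. The proof is shortened in three places.

First, apart from its symmetry and the sign of $L$, we use a single property of
$K$: the operator $\nu^{-1}K$ is a norm limit of operators with bounded,
compactly supported kernels (Lemma \ref{approx}). No rate of approximation is
needed, so the kernel of $K$ itself is never estimated. Arguments by
compactness go back to Grad \cite{Gr}. In the Newtonian setting, see \cite{LS}
for compactness under weak angular cutoff and \cite{HJKLP} for a similar
truncation.

Second, the balance laws and moment equations are replaced by a few lines of
linear algebra (Lemma \ref{comp}). That lemma provides a compensating function
in the sense of Kawashima \cite{K}, which for the relativistic equation was
built from fourteen moments in \cite{GS95}. The principle that such a function
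exists when the transport symbol has no eigenvector in $\ker L$ is due to
Shizuta and Kawashima \cite{SK}. See \cite{H} for a treatment by commutators,
and \cite{MZ} and \cite[Appendix C]{ABN} for its use in kinetic theory. We
obtain the function by inverting a double commutator, and we do not need to
identify $\ker L$. The weights are then handled by the frequency splitting of
\cite{S12,SZ}, followed by duality. Exchanging weights for time decay is a
classical device \cite{C,UA,SG}.

Third, the passage from $L^2$ to $L^\infty$ uses the double iteration of Vidav
\cite{V} and Guo \cite{Gu}, but only at the level of operator norms. This is
possible because for $k<1$ the damped transport operator loses no weight. The
norms $L^2_x$ and $L^\infty_x$ are treated together, with no decomposition into
momentum regions. In addition, positivity follows from the familiar Gronwall
argument for the negative part, so no second iteration scheme is needed.

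Section \ref{sec2} proves linear decay in $L^2_pL^2_x$, and Section \ref{sec3}
transfers it to $L^\infty_p(L^2_x\cap L^\infty_x)$. Theorem \ref{main} is proved
in Section \ref{sec4}.

\section{Linear decay theory in $L^2_pL^2_x$}\label{sec2}

The data in Theorem \ref{main} need not belong to $L^2_pL^2_x$, so the result of
this section is stated with negative weights.

\begin{theorem}\label{L2}
For $m\ge0$ and $1\le r\le2$,
\[
\|w_{-m-1}U(t)f_0\|_{L^2_pL^2_x}\lesssim(1+t)^{-\sigma_{r,0}}
\|w_{-m}f_0\|_{L^2_p(L^r_x\cap L^2_x)} .
\]
\end{theorem}

We first study $L$, then estimate each Fourier mode, and finally integrate over
frequencies.

\subsection{Bounds for the collision operator}

\begin{lemma}\label{freq}
We have $\nu\approx w_{-1}$. Moreover, with $\beta=\max\{b-1,0\}<3$,
\begin{equation}\label{dom}
\vm\sigma\lesssim\nu(p)\,(q^0)^4\,(1+|p-q|^{-\beta})\,\sigma_0(\theta).
\end{equation}
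In particular
\begin{equation}\label{half}
\int\vm\sigma\sqrt{J(q)}\,d\omega\,dq\lesssim\nu(p)\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $1+|p\cdot q|\le p^0q^0$, we have, as in \cite{GS93}, $s\le4p^0q^0$ and
\[
g^2=2\,\frac{|p-q|^2+|p\times q|^2}{p^0q^0+1+p\cdot q}
\ge\frac{|p-q|^2}{p^0q^0}.
\]
Together with $p^0\le q^0(1+|p-q|)$, this gives
\begin{equation}\label{gb}
\frac{|p-q|}{1+|p-q|}\,\frac{\sqrt{p^0}}{(q^0)^{3/2}}
\le g\le\sqrt s\le2\sqrt{p^0q^0}.
\end{equation}
Thus $\vm\sigma\lesssim g^{1-b}(p^0q^0)^{-1/2}\sigma_0$. Insert the upper bound
for $g$ if $b\le1$, and the lower bound if $b>1$. The result is \eqref{dom} with
$w_{-1}(p)$ in place of $\nu(p)$, and integration gives $\nu\lesssim w_{-1}$.

Conversely, the set $\{q:|q|\le2,\ |p-q|\ge1\}$ has volume at least $1$. On it
$g\approx\sqrt{p^0}$ by \eqref{gb}, so
$\vm\sigma\gtrsim g^{2-b}\sigma_0/(p^0q^0)\gtrsim w_{-1}(p)\sigma_0$. Hence
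$\nu\gtrsim w_{-1}$.
\end{proof}

From now on $A=\nu^{-1}K$, so that $L=\nu(I-A)$.

\begin{lemma}\label{approx}
There are integral operators $A_N$, $N\ge1$, each with a bounded kernel
supported in $\{p^0\le N\}\times\{q^0\le N\}$, with the following property. On
each of the spaces $\CH_m$ and $\CY_m$, $m\in\R$, the operator $A$ is bounded
and $A_N\to A$ in operator norm.
\end{lemma}

\begin{proof}
Let $\chi_N$ be the indicator function of the set
\[
p^0+q^0\le N,\qquad g\sin\theta\ge1/N,\qquad\sigma_0(\theta)\le N .
\]
It is invariant under \eqref{sym}. Define $\nu A_N$ by \eqref{K} with
$\chi_N\sigma$ in place of $\sigma$. Note that $A_1=0$.

\emph{Step 1: the kernel of $A_N$.} Where $\chi_N=1$, all four energies are at
most $N$, and $s$ and $\sigma$ are bounded. This settles the term $z=q$. For
$z=p'$, formula \eqref{CM} bounds the kernel at $(p,p')$ by
\[
C_N\int\chi_N\,\delta(p^0-p'^0+q^0-q'^0)\,dq,\qquad q'=q+p-p'.
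\]
Integrate first along lines parallel to $e=(p-p')/|p-p'|$. On such a line,
$q'^0-q^0$ has derivative $(\hat q'-\hat q)\cdot e$, which is positive by
\eqref{hess}. Where $\chi_N=1$, this derivative is at least
$N^{-3}|p-p'|\ge N^{-4}/2$, by \eqref{hess} and \eqref{apart}. So each line
contributes at most $2N^4$, and only lines meeting the ball $|q|\le N$
contribute. The kernel is therefore bounded. For the term $z=q'$, exchange the
roles of $p'$ and $q'$.

\emph{Step 2: the remainder acting on a weight.} Define $R_N$ by \eqref{K} with
all signs positive and with $(1-\chi_N)\sigma$ in place of $\sigma$. We claim
that for each $a\in\R$ there are finite constants $\epsilon_N(a)$ such that
\begin{equation}\label{RN}
R_Nw_a\le\epsilon_N(a)\,\nu w_a,\qquad\lim_{N\to\infty}\epsilon_N(a)=0 .
\end{equation}
Each pair $(y,z)$ in \eqref{K} has $y^0+z^0=p^0+q^0$, so that $z^0\le2p^0q^0$
and $p^0\le2z^0y^0$. Hence $w_a(z)\lesssim w_a(p)w_{|a|}(q)w_{|a|}(y)$, and
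\eqref{apart} gives
\[
\sqrt{J(q)J(y)}\,w_a(z)\lesssim w_a(p)\,e^{-(q^0+y^0)/3}
\le w_a(p)\,e^{-q^0/6}\,e^{-(g\sin\theta)/12}.
\]
Therefore
\begin{equation}\label{mu}
\frac{R_Nw_a(p)}{\nu(p)w_a(p)}\lesssim
\int(1-\chi_N)\,e^{-(g\sin\theta)/12}\,d\mu_p,\qquad
d\mu_p=\frac{\vm\sigma\,e^{-q^0/6}}{\nu(p)}\,d\omega\,dq .
\end{equation}
By \eqref{dom}, the mass of $\mu_p$ is bounded uniformly in $p$. By \eqref{dom}
again, the $\mu_p$-measure of the complement of
\[
E_\delta=\{(q,\omega):\ q^0\le1/\delta,\ \ |p-q|\ge\delta,\ \
\sin\theta\ge\delta,\ \ \sigma_0(\theta)\le1/\delta\}
\]
tends to zero with $\delta$, uniformly in $p$. On $E_\delta$ we have
$g\sin\theta\ge c_\delta\sqrt{p^0}$ for some $c_\delta>0$, by \eqref{gb}. Thus,
once $N\ge\max\{1/c_\delta,2/\delta\}$, the function $\chi_N$ can vanish on
$E_\delta$ only if $p^0\ge N/2$. In that case the exponential in \eqref{mu} is
at most $\exp(-c_\delta\sqrt{N/2}/12)$. Letting $N\to\infty$ and then
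$\delta\to0$ proves \eqref{RN}.

\emph{Step 3: operator norms.} We have $|(A-A_N)h|\le\nu^{-1}R_N|h|$ pointwise.
By Minkowski's inequality and \eqref{RN},
$\|(A-A_N)h\|_m\le\epsilon_N(-m)\|h\|_m$. Next, $R_N$ is symmetric: apply the
three maps in \eqref{sym} to its three terms, in order. The Cauchy--Schwarz
inequality gives $(R_N|h|)^2\le(R_N1)\,R_N(|h|^2)$, and so
\begin{align*}
\int\nu w_a|(A-A_N)h|^2\,dp&\le\epsilon_N(0)\int w_aR_N(|h|^2)\,dp
=\epsilon_N(0)\int|h|^2R_Nw_a\,dp\\
&\le\epsilon_N(0)\epsilon_N(a)\int\nu w_a|h|^2\,dp .
\end{align*}
With $a=2m+1$ this is the required bound on $\CH_m$. The case $N=1$ shows that
$A$ is bounded.
\end{proof}

Thus $L$ is bounded on $\CY_m$ and on $L^2_x(\CH_m)$. By \eqref{L} and
\eqref{half}, both $L$ and $\Gamma$ are bounded on $L^\infty_{x,p}$. Free
transport is an isometry of all these spaces. In each of them, therefore, Picard
iteration converges uniformly on bounded time intervals to the unique solution
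of
\begin{equation}\label{char}
f(t,x,p)=f_0(x-t\hat p,p)+\int_0^t(S-Lf)(\tau,x-(t-\tau)\hat p,p)\,d\tau,
\end{equation}
for any source $S$ that is locally bounded in time. The case $S=0$ defines
$U(t)$, and in general $f(t)=U(t)f_0+\int_0^tU(t-\tau)S(\tau)\,d\tau$, with time
integrals taken pointwise in $(x,p)$. So \eqref{mild} is equivalent to
\eqref{char} with $S=\Gamma(f,f)$.

\begin{lemma}\label{coer}
The operator $L$ is self-adjoint on $\CH_0$. Its null space $\CN$ in
$L^2(\nu\,dp)$ is finite dimensional and lies in every $\CH_m$. The
$\CH_0$-orthogonal projection $\FP$ onto $\CN$ is bounded from any $\CH_m$ to
any $\CH_{m'}$. With $h^\perp=h-\FP h$,
\begin{align}
\langle Lh,h\rangle&\gtrsim|h^\perp|_\nu^2,\label{c1}\\
\re\langle w_m^2Lh,h\rangle&\ge\tfrac12|w_mh|_\nu^2-C_m|h|_\nu^2 .\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Put
\[
\Delta h=\sqrt{J(q)}\,h(p)+\sqrt{J(p)}\,h(q)
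-\sqrt{J(q')}\,h(p')-\sqrt{J(p')}\,h(q').
\]
By \eqref{sym}, each of the four terms has norm $|h|_\nu$ in $L^2(\Pi)$, and
$\langle Lh_1,h_2\rangle=\frac14\int\Delta h_1\,\overline{\Delta h_2}\,d\Pi$.
Hence $L$ is self-adjoint on $\CH_0$, and $I-A$ is self-adjoint and nonnegative
on $L^2(\nu\,dp)=\CH_{-1/2}$. There $A$ is compact, being a norm limit of
Hilbert--Schmidt operators. By the spectral theorem, $\dim\CN<\infty$ and
\begin{equation}\label{dist}
\langle Lh,h\rangle\gtrsim\inf_{n\in\CN}|h-n|_\nu^2 .
\end{equation}

Given $m$, choose $N$ so that $A-A_N$ has norm at most $\frac12$ on both
$L^2(\nu\,dp)$ and $L^2(\nu w_m^2\,dp)$. Since
$|\langle\nu w_m^2A_Nh,h\rangle|\lesssim|h|_\nu^2$, we obtain \eqref{c2}. If
$h\in\CN$, then $h=\sum_{j\ge0}(A-A_N)^jA_Nh$. As $A_Nh$ is bounded with compact
support, this series also converges in $L^2(\nu w_m^2\,dp)$. So $\CN$ lies in
every $\CH_m$. The bounds on $\FP$ follow from
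$\FP h=\sum_i\langle h,n_i\rangle n_i$, where $(n_i)$ is an orthonormal basis of
$\CN$. Finally, $|h^\perp|_\nu=|(h-n)^\perp|_\nu\lesssim|h-n|_\nu$ for all
$n\in\CN$, so \eqref{dist} implies \eqref{c1}.
\end{proof}

\subsection{Weighted time-frequency inequality}
The next lemma supplies the dissipation on $\CN$ that is missing from
\eqref{c1}.

\begin{lemma}\label{comp}
For $e\in\Sph$ let $V$ be multiplication by $\hat p\cdot e$. There is a
skew-adjoint operator $M$ on $\CH_0$ such that, uniformly in $e$,
\[
2\re\langle V\FP h,M\FP h\rangle=|\FP h|_0^2,\qquad|Mh|_1\lesssim|h|_{-1}.
\]
\end{lemma}

\begin{proof}
The self-adjoint operators $Q$ with $Q=\FP Q\FP$ form a finite dimensional real
vector space. On it define the linear map $\Lambda_eQ=\FP[V,[V,Q]]\FP$. Since
$[V,Q]$ is skew-adjoint and of finite rank,
\[
\tr(Q\,\Lambda_eQ)=-\tr\big([V,Q]^2\big)=\|[V,Q]\|_{\rm HS}^2 .
\]
So if $\Lambda_eQ=0$, then $Q$ commutes with $V$, and the range of $Q$ is a
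finite dimensional invariant subspace of $V$. But $V$ has no eigenvectors,
because the level sets of $\hat p\cdot e$ have measure zero. Hence $Q=0$, and
$\Lambda_e$ is invertible.

Take $Q=\Lambda_e^{-1}\FP$ and $M=[V,Q]$. Then $\FP(VM-MV)\FP=\FP$, which is the
stated identity. The operator $Q$ depends continuously on $e\in\Sph$, so it is
bounded uniformly in $e$. The estimate for $M$ follows from the bounds on $\FP$
and from $|\hat p\cdot e|\le1$.
\end{proof}

Let $B(\xi)=i\hat p\cdot\xi+L$, a bounded operator on each $\CH_m$, and let
$\rho=\min\{1,|\xi|^2\}$.

\begin{proposition}\label{mode}
For $m\ge0$, $t\ge0$ and $\xi\ne0$,
\[
|e^{-tB(\xi)}u_0|_{-m-1}\lesssim(1+\rho t)^{-1}|u_0|_{-m}.
\]
\end{proposition}

\begin{proof}
The dual of $\CH_m$ under $\langle\cdot,\cdot\rangle$ is $\CH_{-m}$, and the
adjoint of $B(\xi)$ is $B(-\xi)$. It is therefore enough to show that
$u(t)=e^{-tB(\xi)}u_0$ satisfies
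\begin{equation}\label{goal}
|u(t)|_m\lesssim(1+\rho t)^{-1}|u_0|_{m+1}.
\end{equation}
Take $V$ and $M$ from Lemma \ref{comp} with $e=\xi/|\xi|$, so that
$\partial_tu=-i|\xi|Vu-Lu$.

\emph{Step 1: no weight.} Since
$\frac{d}{dt}|u|_0^2=-2\langle Lu,u\rangle$, \eqref{c1} gives
\begin{equation}\label{e1}
|u(t)|_0^2+\int_0^t|u^\perp|_\nu^2\,d\tau\lesssim|u_0|_0^2 .
\end{equation}
The operator $iM$ is self-adjoint, and the forms $\langle Vh_1,Mh_2\rangle$ and
$\langle Lh_1,Mh_2\rangle$ are bounded by $C|h_1|_\nu|h_2|_\nu$. Writing
$u=\FP u+u^\perp$, we find
\begin{align*}
\frac{d}{dt}\langle u,iMu\rangle
&=-2|\xi|\re\langle Vu,Mu\rangle-2\re\langle Lu^\perp,iMu\rangle\\
&\le-|\xi|\,|\FP u|_0^2+C(1+|\xi|)\,|u^\perp|_\nu|u|_\nu .
\end{align*}
Multiply by $\rho/|\xi|\le1$, note that $(1+|\xi|)\rho/|\xi|\le2\sqrt\rho$, and
integrate in time. By \eqref{e1}, the quantity $Z=\rho\int_0^t|u|_\nu^2\,d\tau$
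satisfies $Z\lesssim|u_0|_0^2+|u_0|_0\sqrt Z$. Hence
\begin{equation}\label{e2}
\rho\int_0^t|u|_\nu^2\,d\tau\lesssim|u_0|_0^2 .
\end{equation}

\emph{Step 2: weights.} Put $\tilde u=u$ if $|\xi|>1$, and $\tilde u=u^\perp$ if
$|\xi|\le1$. Then $\partial_t\tilde u+B(\xi)\tilde u=S$, where $S=0$ in the
first case. In the second case $S=i|\xi|(\FP V-V\FP)u$, because $L\FP=\FP L=0$.
In both cases $|S|_{2m+1}\lesssim\sqrt\rho\,|u|_\nu$, so \eqref{c2} gives
\[
\frac{d}{dt}|\tilde u|_m^2+|w_m\tilde u|_\nu^2
\lesssim|\tilde u|_\nu^2+\rho|u|_\nu^2
\lesssim|u^\perp|_\nu^2+\rho|u|_\nu^2 .
\]
The time integral of the right side is controlled by \eqref{e1} and \eqref{e2}.
These two estimates also control $u-\tilde u$, since
$|u-\tilde u|_m\le|\FP u|_m\lesssim|u|_\nu$. Thus, for every $m\ge0$,
\begin{equation}\label{e3}
|u(t)|_m^2+\rho\int_0^t|u|_{m-1/2}^2\,d\tau\lesssim|u_0|_m^2 .
\end{equation}

\emph{Step 3: decay.} Started from a time $\tau\le t$, \eqref{e3} gives
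$|u(t)|_m\lesssim|u(\tau)|_m$. Using this, and then \eqref{e3} with $m+\frac12$
in place of $m$, we get
\[
(1+\rho t)|u(t)|_m^2\lesssim|u_0|_m^2+\rho\int_0^t|u|_m^2\,d\tau
\lesssim|u_0|_{m+1/2}^2 .
\]
Apply this bound on $[t/2,t]$, and again with $m+\frac12$ on $[0,t/2]$. The
result is \eqref{goal}.
\end{proof}

\subsection{Proof of the linear time decay}

\begin{proof}[Proof of Theorem \ref{L2}]
Let $\mathcal F$ be the unitary Fourier transform in $x$, with phase
$e^{-ix\cdot\xi}$. By \eqref{char},
$\mathcal FU(t)f_0=e^{-tB(\xi)}\mathcal Ff_0$. Plancherel's theorem and
Proposition \ref{mode} give
\[
\|w_{-m-1}U(t)f_0\|_{L^2_pL^2_x}\lesssim
\|w_{-m}(1+\rho t)^{-1}\mathcal Ff_0\|_{L^2_pL^2_\xi}.
\]
Fix $p$. The region $|\xi|>1$ contributes at most $(1+t)^{-1}\|f_0\|_{L^2_x}$ to
the $L^2_\xi$ norm of $(1+\rho t)^{-1}\mathcal Ff_0$. Define $a\in[2,\infty]$ by
$\frac1a=\frac1r-\frac12$. By the H\"older and Hausdorff--Young inequalities,
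the region $|\xi|\le1$ contributes at most
\[
\|(1+t|\xi|^2)^{-1}\|_{L^a(|\xi|\le1)}\|f_0\|_{L^r_x}
\lesssim(1+t)^{-3/(2a)}\|f_0\|_{L^r_x}.
\]
Since $3/(2a)=\sigma_{r,0}<1$, the theorem follows. The constant does not depend
on $r$.
\end{proof}

\section{Linear decay theory in $L^\infty_p(L^2_x\cap L^\infty_x)$}\label{sec3}

Fix $\ell$, $r$ and $k$ as in Theorem \ref{main}, so that
$\frac14\le k\le\frac34$. Set
\[
\tn{f}=\sup_{t}\,(1+t)^k\|f(t)\|_\ell .
\]

\begin{theorem}\label{Linf}
The solution of $\partial_tf+\hat p\cdot\nabla_xf+Lf=\nu h$ with $f(0)=f_0$
satisfies
\[
\tn{f}\lesssim D:=D_0+\sup_{t}\,(1+t)^{2k}
\|w_\ell h(t)\|_{L^\infty_p(L^1_x\cap L^\infty_x)} .
\]
\end{theorem}

\begin{proof}
Assume $D<\infty$. We work on a bounded time interval, on which $\tn{f}$ is
finite by the discussion of \eqref{char}. No constant will depend on the
interval.

\emph{Step 1: decay in $L^2$.} Take $m=4/b$, so that $w_{-m}=(p^0)^{-2}$ is in
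$L^2_p$. Apply Theorem \ref{L2} to $f_0$, and with $r=1$ to $\nu h(\tau)$.
Duhamel's formula gives
\[
\|w_{-m-1}f(t)\|_{L^2_pL^2_x}\lesssim D(1+t)^{-k}
+D\int_0^t(1+t-\tau)^{-3/4}(1+\tau)^{-2k}\,d\tau .
\]
The integral over $[t/2,t]$ is $\lesssim(1+t)^{1/4-2k}\le(1+t)^{-k}$. The
integral over $[0,t/2]$ is $\lesssim(1+t)^{-3/4}$ if $k>\frac12$. If
$k\le\frac12$, it is $\lesssim(1+t)^{-k}$, because $2k\ge k+\frac14$. Thus
\begin{equation}\label{loc}
\|w_{-m-1}f(t)\|_{L^2_pL^2_x}\lesssim D(1+t)^{-k}.
\end{equation}

\emph{Step 2: iteration.} Define
\[
T\psi(t,x,p)=\int_0^t\nu(p)e^{-\nu(p)\tau}\,\psi(t-\tau,x-\tau\hat p,p)\,d\tau .
\]
Since $\nu$ is bounded, $\nu e^{-\nu t/2}\lesssim(1+t)^{-1}$. Splitting at
$\tau=t/2$, we obtain, uniformly in $p$,
\[
\int_0^t\frac{\nu e^{-\nu\tau}\,d\tau}{(1+t-\tau)^{k}}
\le2(1+t)^{-k}+4\nu e^{-\nu t/2}(1+t)^{1-k}\lesssim(1+t)^{-k}.
\]
By Minkowski's inequality, $T$ is bounded for the norm $\tn{\cdot}$.

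The equation reads $(\partial_t+\hat p\cdot\nabla_x+\nu)f=\nu(h+Af)$, that is,
\[
f=G+TAf,\qquad G=e^{-\nu t}f_0(x-t\hat p,p)+Th .
\]
As $e^{-\nu t}\lesssim\nu^{-k}(1+t)^{-k}\lesssim w_k(1+t)^{-k}$, we have
$\tn{G}\lesssim D$. By Lemma \ref{approx}, we may fix $N$ so that
$(TA)^2-(TA_N)^2$ has norm at most $\frac12$ for $\tn{\cdot}$. From
$f=G+TAG+(TA)^2f$ we then get
\begin{equation}\label{iter}
\tn{f}\lesssim D+\tn{A_NTA_Nf}.
\end{equation}

\emph{Step 3: averaging.} Let $\phi(t,x)=\int_{p^0\le N}|f(t,x,p)|\,dp$. By
\eqref{loc} and the definition of $\tn{\cdot}$,
\[
\|\phi(t)\|_{L^2_x}\lesssim D(1+t)^{-k},\qquad
\|\phi(t)\|_{L^4_x}^2\le\|\phi(t)\|_{L^2_x}\|\phi(t)\|_{L^\infty_x}
\lesssim D\,\tn{f}\,(1+t)^{-2k}.
\]
The kernel of $A_N$ is bounded, and $\nu\ge c>0$ on $\{q^0\le N\}$. Hence
\[
|A_NTA_Nf(t,x,p)|\lesssim\ind_{p^0\le N}\int_0^te^{-c\tau}
\int_{q^0\le N}\phi(t-\tau,x-\tau\hat q)\,dq\,d\tau .
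\]
The inner integral has $L^2_x$ norm $\lesssim\|\phi(t-\tau)\|_{L^2_x}$. By
\eqref{hess}, the injective map $q\mapsto\tau\hat q$ has Jacobian
$\gtrsim\tau^3$ on $\{q^0\le N\}$. So by H\"older's inequality the inner
integral has $L^\infty_x$ norm $\lesssim\tau^{-3/4}\|\phi(t-\tau)\|_{L^4_x}$.
Finally, $1+t\le(1+\tau)(1+t-\tau)$ implies
\[
\int_0^te^{-c\tau}(1+\tau^{-3/4})(1+t-\tau)^{-k}\,d\tau\lesssim(1+t)^{-k}.
\]
Thus \eqref{iter} becomes $\tn{f}\lesssim D+\sqrt{D\,\tn{f}}$, and therefore
$\tn{f}\lesssim D$.
\end{proof}

\section{Nonlinear decay theory and global existence}\label{sec4}

We need two properties of $\Gamma$.

\begin{lemma}\label{nonlin}
For $\ell\ge0$,
\begin{equation}\label{bil}
\|w_\ell\nu^{-1}\Gamma(h_1,h_2)\|_{L^\infty_p(L^1_x\cap L^\infty_x)}
\lesssim\|h_1\|_\ell\|h_2\|_\ell .
\end{equation}
If $h_1$ and $h_2$ are bounded and continuous on $[0,t_*]\times\R^6$, then so
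are $\Gamma(h_1,h_2)$ and $Lh_1$.
\end{lemma}

\begin{proof}
Multiplication is bounded from $(L^2_x\cap L^\infty_x)^2$ to
$L^1_x\cap L^\infty_x$. Also $w_\ell(p)\lesssim w_\ell(p')w_\ell(q')$, since
$p^0\le2p'^0q'^0$. So \eqref{bil} follows from Minkowski's inequality and
\eqref{half}.

If $\sigma$ is replaced by a function in $C_c((0,\infty)\times(0,\pi))$, then
$\Gamma(h_1,h_2)$ is continuous by dominated convergence. We reduce to this
case. By Lorentz invariance, the image of $dq/q^0$ under $q\mapsto g(p,q)$ does
not depend on $p$. Taking $p=0$ shows that it is $2\pi g^2\sqrt s\,dg$. Since
$g\le p^0+q^0$, it follows that
\[
\int\vm|\psi(g,\theta)|\sqrt{J(q)}\,d\omega\,dq
\lesssim e^{p^0/2}\|\psi\|_{L^1(\lambda)},\qquad
d\lambda=g^3s\,e^{-g/2}\sin\theta\,dg\,d\theta .
\]
By \eqref{hyp}, $\sigma\in L^1(\lambda)$. Approximating $\sigma$ in that space
by $C_c$ functions exhibits $\Gamma(h_1,h_2)$ as a locally uniform limit of
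continuous functions. It is bounded by \eqref{half}. The statement for $L$
follows from \eqref{L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1. Existence and uniqueness.} Let $\mathcal M[f]$ be the right side
of \eqref{mild}. Theorem \ref{Linf} and \eqref{bil} give a constant
$C=C_{\ell,k}$ with
\begin{gather*}
\tn{\mathcal M[f]}\le C\big(D_0+\tn{f}^2\big),\\
\tn{\mathcal M[f_1]-\mathcal M[f_2]}
\le C\big(\tn{f_1}+\tn{f_2}\big)\tn{f_1-f_2}.
\end{gather*}
If $D_0\le\eta:=1/(8C^2)$, then $\mathcal M$ is a contraction of the closed ball
$\{\tn{f}\le2CD_0\}$ into itself. Its fixed point $f$ is a global mild solution
with the stated decay.

Let $f_1$ and $f_2$ be mild solutions with the same data, both bounded on
$[0,t_*]\times\R^6$. By \eqref{char} and \eqref{half},
\[
\|(f_1-f_2)(t)\|_{L^\infty_{x,p}}\le
C'\int_0^t\|(f_1-f_2)(\tau)\|_{L^\infty_{x,p}}\,d\tau,\qquad t\le t_*,
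\]
where $C'$ depends on their bounds. Gronwall's lemma gives $f_1=f_2$.

\textbf{Step 2. Continuity.} Suppose that $f_0$ is continuous, and let $\psi$ be
a continuous element of the ball. By Lemma \ref{nonlin}, the Picard iterates for
\eqref{char} with $S=\Gamma(\psi,\psi)$ are continuous. They converge uniformly
on bounded time intervals, so $\mathcal M[\psi]$ is continuous. Hence $f$, the
uniform limit of $\mathcal M^n[0]$, is continuous.

\textbf{Step 3. Positivity.} The function $H=\sqrt J+f=F/\sqrt J$ is bounded,
say by $C_1$. By \eqref{L} and $\Gamma(\sqrt J,\sqrt J)=0$, it satisfies
\[
(\partial_t+\hat p\cdot\nabla_x)H=\Gamma(H,H),
\]
and it is absolutely continuous along almost every characteristic. Let
$H_-=\max\{-H,0\}$ and $n(t)=\|H_-(t)\|_{L^\infty_{x,p}}$. A product can be
negative only if one of its factors is, so $-H(p')H(q')\le C_1n(t)$. Where
$H(p)<0$ we also have $H(p)H(q)\le C_1n(t)$. By \eqref{half}, almost everywhere,
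\[
(\partial_t+\hat p\cdot\nabla_x)H_-=-\ind_{H<0}\,\Gamma(H,H)\lesssim C_1n(t).
\]
If $J+\sqrt Jf_0\ge0$, then $n(0)=0$, and so
$n(t)\lesssim C_1\int_0^tn(\tau)\,d\tau$. Gronwall's lemma gives $n\equiv0$,
that is, $F\ge0$.
\end{proof}

\end{document}
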